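# Hysteresis of vortex nucleation in elongated Bose–Einstein condensates at every interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a condensate in a sufficiently elongated, axially symmetric harmonic trap responds to rotation hysteretically, whatever its chemical potential. The vortexless state ceases to be the ground state strictly before it ceases to be a local minimum of the Gross–Pitaevskii energy. The angular momentum of the ground state jumps at the transition, and each branch survives beyond it as a metastable state. The proof rests on an explicit frequency that separates the two thresholds of the transverse problem, from the ideal gas to the Thomas–Fermi limit.

---

A superfluid acquires circulation through quantized vortices, and an energy barrier can keep them out even when they would lower the energy. Two rotation speeds are therefore relevant. At the first, the vortexless state stops being the ground state. At the second, it stops being a local minimum. If they differ, the state of the fluid depends on its history.

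In the elongated trap of the ENS experiment [1], vortices appeared well above the predicted thermodynamic threshold. García-Ripoll and Pérez-García [2] attributed this to such a barrier. They computed both speeds for that trap and predicted hysteresis, with a bent vortex as the competing state.

It is not obvious that the two speeds are always ordered in this way. They have a common limit at weak coupling, and at intermediate coupling there is no small parameter with which to compare them.

In this paper we prove the ordering in elongated traps for every chemical potential. The argument has two parts. First we treat a planar slice at fixed chemical potential and exhibit a frequency lying between its two thresholds. Then we show that the three-dimensional cloud inherits this gap, because it acts as a particle reservoir for its central slices.

Earlier evidence is numerical, variational or asymptotic. The thresholds were computed in Refs. [2–5] and estimated with Gaussian trial states in Ref. [6]. Kavoulakis [7] found hysteresis in a flat trap at second order in the coupling. In the Thomas–Fermi limit, Anglin [8] derived the instability threshold from the surface modes, and the planar thermodynamic threshold is known rigorously [9]. Serfaty [10] proved metastability in the analogous limit for superconductors. The idea that the central slice sets the threshold of a long cloud is due to Modugno, Pricoupenko and Castin [5]. We know of no earlier proof covering all couplings.

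***The model.—*** We use radial oscillator units and absorb the coupling constant into $\psi$. The energy in the rotating frame is

$$E_\Omega[\psi]=\int \bar\psi\left[-\tfrac12\Delta+\tfrac12r^2+\tfrac12\gamma^2z^2+\tfrac12|\psi|^2-\Omega L_z\right]\psi ,\tag{1}$$

where $r$ is the distance to the axis, $\gamma=\omega_z/\omega_\perp$ and $0\le\Omega<1$. Ground states minimize (1) at fixed norm $U=\int|\psi|^2$, which is proportional to the number of atoms times the scattering length. We write $F_\Omega=E_\Omega-\mu\int|\psi|^2$. The *planar problem* is obtained by deleting $z$.

Let $h$ be the oscillator Hamiltonian. For $\mu$ above its lowest eigenvalue, the equation $(h+u^2-\mu)u=0$ has a unique positive solution of finite energy, the *vortexless state* [11,12]. Up to a phase it is the only minimizer of $F_0$, and of $E_0$ at its norm. It is smooth, has Gaussian decay and depends continuously on $\mu$. In the plane it exists for $\mu>1$ and is radially nonincreasing.

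We measure the interaction strength by $\nu=\mu-1>0$. We shall use the standard identity [13]

$$F_\Omega[uv]-F_\Omega[u]=\int u^2\left(\tfrac12|\nabla v|^2-\Omega\,\bar vL_zv\right)+\tfrac12u^4(1-|v|^2)^2 .\tag{2}$$

***Critical frequencies.—*** Put $n=u^2$, $H_-=h+n-\mu$ and $H_+=h+3n-\mu$. The second variation of $F_\Omega$ in the direction $\phi_1+i\phi_2$ is

$$\langle\phi_1,H_+\phi_1\rangle+\langle\phi_2,H_-\phi_2\rangle-2\Omega\langle\phi_1,\partial_\theta\phi_2\rangle .$$

It splits into angular sectors, which we denote by a superscript. The lowest Bogoliubov frequency in sector $m\geq1$ and the destabilization frequency are

$$\omega_m=\inf_{\langle\alpha,\beta\rangle>0}\frac{\langle\alpha,H_+^{(m)}\alpha\rangle+\langle\beta,H_-^{(m)}\beta\rangle}{2\langle\alpha,\beta\rangle},\qquad \Omega_M=\inf_{m\ge1}\frac{\omega_m}{m}.$$

The dipole mode gives $\Omega_M\le1$. For $\Omega<\Omega_M$ the second variation is at least $1-\Omega/\Omega_M$ times its value at rest, so $u$ is a strict local minimum up to a phase. For $\Omega>\Omega_M$ it is a saddle point.

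Let $\Omega_c$ be the supremum of the speeds at which $u$ is a ground state. Hysteresis means $\Omega_c<\Omega_M$. Our separating frequency is the decreasing function

$$\Omega_s(\mu)=\begin{cases}\dfrac{3.55}{\mu+2.55}, & 1<\mu\le3.5,\\[3mm] \left(\dfrac{0.6}{\mu-0.5}\right)^{1/3}, & \mu>3.5 .\end{cases}\tag{3}$$

**Result 1 (planar problem).** *For every $\mu>1$:*

*(a) $\omega_m\ge m\,\Omega_s(\mu)$ for all $m\ge1$;*

*(b) some state $\psi$ with a centered unit vortex has $F_{\Omega_s}[\psi]<F_{\Omega_s}[u]$.*

**Result 2 (elongated traps).** *Fix any $\mu>1$, and let $U$ be the norm of the three-dimensional vortexless state with this chemical potential. Then*

$$\limsup_{\gamma\to0}\Omega_c<\Omega_s(\mu)\le\liminf_{\gamma\to0}\Omega_M .\tag{4}$$

*For all sufficiently small $\gamma$ we have $0<\Omega_c<\Omega_M$, and at fixed norm $U$:*

*(i) $u$ is a strict local minimum, but not a ground state, for $\Omega_c<\Omega<\Omega_M$;*

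*(ii) the angular momentum of the ground state jumps at $\Omega_c$;*

*(iii) local minima with positive angular momentum exist on an interval of speeds below $\Omega_c$.*

Every decimal number below comes from an explicit elementary formula. No equation is solved numerically.

***The vortexless profile.—*** Until Result 1 is proved we work in the plane. Put $t=r^2$, let primes denote $d/dt$, and define

$$q=-n'/n,\qquad p=1-q,\qquad P=tp,\qquad S=t(1-q^2).$$

We use two classical comparison principles for radial Schrödinger operators $H$.

**(C1)** If $\chi,g>0$ decay at infinity, $H\chi=0$, and $Hg=Wg$ with $W$ nondecreasing, then $\chi/g$ is nonincreasing. Indeed, $t(g\chi'-\chi g')$ vanishes at both ends and has derivative $W\chi g/2$.

**(C2)** If $g>0$ and $Hg\ge Wg$, then $H\ge W$ as a quadratic form.

The equation for $u$ and its derivative read

$$(tq)'+\tfrac12S+n=\mu,\qquad tq''+(2-tq)q'=qn-\tfrac12(1-q^2).\tag{5}$$

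**Lemma 1.** *We have $q'>0$ and $1/(2\mu)\le q<1$. For each $A\in(0,\nu]$ there is $t_A\in(0,\infty]$ such that $P<A$ before $t_A$ and $P\ge A$ after it.*

*Proof.* Since $n$ is nonincreasing, $q\ge0$. Applying (C1) to $e^{-t/2}$ and $u$ gives $q\le1$. Put $Y=(tq)'+n/2=\mu-(n+S)/2$. By (5), $(nY)'=-n(1+q^2)/2$. Hence

$$nY=\tfrac12\int_t^\infty n(1+q^2),\qquad n(Y-1)=\tfrac12\int_t^\infty np^2\ge0 .\tag{6}$$

Differentiating (5) once more, we find that $v=q'$ obeys

$$tv''+(3-tq)v'=(Y+q+n/2)\,v-q^2n .$$

Also $tv=Y-q-n/2\ge-n/2$, so $\liminf_{t\to\infty}v\ge0$. The equation excludes a negative minimum of $v$, including one at $t=0$. Thus $v\ge0$. At $t=0$, Eq. (5) gives $2v=\mu q-(1+q^2)/2$, so $q(0)\ge1/(2\mu)$. The equation for $v$ now excludes zeros of $v$, and so $q<1$.

By (6), $0\le Y-1\le p^2/(2q)$. Since $S=2\nu-n-2(Y-1)$, we obtain $q\to1$, $S\to2\nu$ and $P\to\nu$. Equation (5) also gives

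$$P'=n-\nu+\tfrac12S,\qquad P''=q(P'-n)+\tfrac12p^2=q\left(\tfrac12S-\nu\right)+\tfrac12p^2.\tag{7}$$

Suppose that $P$ reaches $A$ and later falls below it. Then $P$ has a local minimum at some $t_2$ with $P(t_2)<\nu$. There $P''\ge0$ and $\nu-S/2>pP/2$, so $p>qP$, that is, $t_2q(t_2)<1$.

Since $P'(0)>0$, the function $P'$ has a negative minimum at some $t_3\in(0,t_2)$. At that point $w=tq<1$ and $P''=0$, and

$$0\le P'''=\tfrac12q(1-q^2)-q'\left[\frac{1-q^2}{2q}+tq^2\right].$$

Therefore

$$tq'\le\frac{wq(1-q^2)}{1-q^2+2wq^2}\le\frac{q(1-q^2)}{1+q^2}<p .$$

This says $P'=p-tq'>0$ at $t_3$, a contradiction. ∎

For real $j>0$, let $\langle\cdot\rangle$ be the average with weight $t^{j-1}n\,dt$. Define $G_j$ by $\langle P\rangle=j\nu/G_j$.

**Lemma 2.** *The number $G_j$ increases with $j$. Moreover:*

*(a) $G_j\ge1+j/2$ for $0<j\le1$, and $G_{2/3}\ge\frac53-\frac{\nu}{4+3\nu}$.*

*(b) If $1<j\le3$ and $\nu(j-2)\le j(3-j)$, then $G_j\ge j$ and*

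$$G_j\ge1+\frac j2+\frac{j^2-j+2}{2(3j-1+2\nu)}.\tag{8}$$

*Proof.* Integration by parts gives $\langle tqf\rangle=\langle jf+tf'\rangle$. Write $\Pi=\langle P\rangle$. Taking $f=1$ gives $\langle t\rangle=j+\Pi$, so

$$x_j:=\frac{\int t^jnp}{\int t^jn}=\frac{\Pi}{j+\Pi}=\frac{\nu}{G_j+\nu}.$$

Because $p$ decreases, $x_j$ decreases with $j$, and $G_j$ increases.

Taking $f=P'$ and $f=n$ and using (7), we get $2\langle P'\rangle=\langle n\rangle-\langle pP\rangle/j$. Taking $f=p$ gives $\langle P'\rangle=\Pi-\langle pP\rangle-(j-1)\langle p\rangle$. Eliminating $n=P'+\nu-P+pP/2$ leaves the exact identity

$$2\Pi=\nu+(j-1)\langle p\rangle+\left(\frac32-\frac1j\right)\langle pP\rangle .\tag{9}$$

(a) We have $\langle p\rangle\ge x_j=\Pi(1-x_j)/j$. Also $x_j\Pi\le\langle pP\rangle\le\Pi$, the first bound being the Cauchy–Schwarz inequality. For $j\le2/3$, Eq. (9) then gives $G_j\ge1+j-jx_j/2$. For $2/3\le j\le1$ it gives $G_j\ge1+j/2$. In particular $x_{2/3}\le3\nu/(4+3\nu)$, which yields the bound on $G_{2/3}$.

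(b) Assume that $G_{j-1}\ge(j+1)/2$. This follows from (a) if $j\le2$. For $j>2$ it follows from (8) on $(1,2]$, where the hypothesis of (b) is automatic. Then

$$\langle p\rangle=x_{j-1}\le\frac{2\nu}{j+1+2\nu}.\tag{10}$$

Suppose that $\Pi>\nu$. Lemma 1 gives $(p-p(t_\nu))(P-\nu)\le0$, hence $\langle pP\rangle\le\nu\langle p\rangle+\Pi-\nu$. By (9),

$$\left(\tfrac12+\tfrac1j\right)(\Pi-\nu)\le\langle p\rangle\left[j-1+\left(\tfrac32-\tfrac1j\right)\nu\right]-\nu .$$

The right side is nonpositive by (10) and the hypothesis, a contradiction. So $\Pi\le\nu$, that is, $G_j\ge j$.

Lemma 1 now applies at the level $A=\Pi$ and gives $\langle pP\rangle\le\langle p\rangle\Pi$. Inserting this and (10) into (9) yields (8). ∎

***Stability of the vortexless state.—*** We now prove Result 1(a). Our criterion follows directly from the definition of $\omega_m$:

$$H_\pm^{(m)}\ge W_\pm>0\ \text{ and }\ W_+W_-\ge\omega^2\quad\Longrightarrow\quad\omega_m\ge\omega .\tag{11}$$

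We obtain the potentials $W_\pm$ with raising operators, a technique familiar from level-ordering theorems [14]. Let $\lambda_k\geq0$ be the lowest eigenvalue of $H_-^{(k)}$, and put $\delta_k=\lambda_k-k+\nu$, so that $\delta_0=\nu$.

**Lemma 3.** *For $k\ge0$,*

$$\omega_{k+1}\ge1+\lambda_k,\qquad \delta_{k+1}\ge\tfrac12\delta_k .\tag{12}$$

*For $m\ge1$ we have $H_-^{(m)}\ge mq$, $\omega_m\ge\sqrt m$ and $\omega_m\ge m-\nu$. If $0<s\le1$ and $\mu s<m+s$, then*

$$\frac{\omega_m^2}{m^2}\ge R(m,s):=\frac1m+\left(1-\frac1{m^2}\right)\frac{s^2}{4}\left[1-\frac{\mu^2s^2}{(m+s)^2}\right].\tag{13}$$

*Proof.* Direct calculation gives $H_-^{(k)}r^ku=kq\,r^ku$, and so $H_-^{(m)}\ge mq$.

For $c\in\{\frac12,1\}$, let $\chi=r^k\tilde\chi$ be the ground state of $h^{(k)}+cn$, with eigenvalue $\epsilon$. Put $\kappa=-2\tilde\chi'/\tilde\chi$. Since $kq-(1-c)n$ is nondecreasing, (C1) shows that $\tilde\chi/u$ is nonincreasing. Thus $\kappa\ge q$.

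The operators $Z=x+iy$ and $\partial_+=\partial_x+i\partial_y$ satisfy $[h,Z]=-\partial_+$ and $[h,\partial_+]=-Z$, and $\partial_+n=-2qnZ$. Apply them to $\chi e^{ik\theta}$. With $f=r\chi$, we find in sector $k+1$

$$(h+cn-\epsilon)f=\kappa f,\qquad (h+cn-\epsilon)\,\kappa f=(1-2cqn)f .\tag{14}$$

For $c=1$, (C2) and $\kappa\ge q$ give $H_-^{(k+1)}\ge\lambda_k+\kappa$ and $H_+^{(k+1)}\ge\lambda_k+1/\kappa$. The product of these potentials is at least $(1+\lambda_k)^2$. This proves the first inequality in (12).

For $c=\frac12$, add the two equations (14) and use $2q\le1+\kappa$. The result is $(h+n-\epsilon-1)(1+\kappa)f\ge0$, so $\lambda_{k+1}+\mu\ge\epsilon+1$. The lowest eigenvalue is concave in $c$, so $2\epsilon\ge k+1+\lambda_k+\mu$. This proves the second inequality.

The case $k=0$, $c=1$ is the dipole mode. It gives $H_+^{(1)}\ge1/q$, hence

$$H_+^{(m)}\ge\frac1q+\frac{m^2-1}{2t}.$$

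Together with $H_-^{(m)}\ge mq$, this gives $\omega_m\ge\sqrt m$, the hydrodynamic value of Ref. [15]. The bound $\omega_m\ge m-\nu$ follows from $H_\pm\ge h-\mu$.

Finally, combine $H_-^{(m)}\ge m^2/2t$ and $H_-^{(m)}\ge h^{(m)}-\mu$ with weights $1-s^2$ and $s^2$:

$$H_-^{(m)}\ge s^2\big(h^{(m/s)}-\mu\big)\ge\frac{bt}{2},\qquad b=s^2\left[1-\frac{\mu^2s^2}{(m+s)^2}\right].$$

The last step is the ground-state bound for an oscillator of frequency $\mu s/(m+s)$. We may therefore take $W_-=\vartheta mq+(1-\vartheta)bt/2$ for any $\vartheta\in[0,1]$. The Cauchy–Schwarz inequality with the best $\vartheta$ gives $W_+W_-\ge m+(m^2-1)b/4$, which is (13). ∎

**Lemma 4.** *Let $0<e<k$ and $j=(k+e)/2$. If $j\le\dfrac{\nu e}{k-e}\le G_j$, then $\lambda_k\ge e$.*

*Proof.* Put $A=(k^2-e^2)/2e$. The hypothesis says that $\langle P\rangle\le A\le\nu$. We have

$$H_-^{(k)}r^eu=\left[e+\frac{e(A-P)}t\right]r^eu .$$

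The ground state is $\chi=r^ku\varphi$, where $\varphi>0$ is nonincreasing by (C1). Pairing with $\chi$ gives

$$(\lambda_k-e)\int\chi r^eu\,dt=e\int t^{j-1}n(A-P)\varphi\,dt .$$

By Lemma 1, $A-P$ changes sign at most once, from positive to negative. The right side is thus at least a positive multiple of $A-\langle P\rangle\ge0$. ∎

*Weak and intermediate coupling, $\nu\le2.5$.* Here $\Omega_s=3.55/(3.55+\nu)$. The case $m=1$ is immediate. By (12), for $m=k+1$ it suffices to show $\lambda_k\ge e_k:=(k+1)\Omega_s-1$, or equivalently

$$(3.55+\nu)(1-\delta_k/\nu)\le k+1 .\tag{15}$$

Note that $\nu e_k/(k-e_k)=(3.55k-\nu)/(k+1)$.

*Case $k=1$.* For $\nu\le0.45$, (15) follows from $\delta_1\ge\nu/2$. For $\nu\ge1.5$ we use instead $\omega_2\ge\sqrt2>2\Omega_s$. In between, apply Lemma 4 with $e=e_1$, so that $j=\Omega_s\in(\frac23,1)$. Its hypothesis holds because

$$j<1<\frac{3.55-\nu}2\le\frac53-\frac{\nu}{4+3\nu}\le G_{2/3}\le G_j .$$

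The third inequality holds at $\nu=0.45$, and its margin increases with $\nu$.

*Case $k=2$.* Take $e=e_2$. Then $3j=6-w$, where $w=4.5\nu/(3.55+\nu)\le2\nu$. The difference $(7.1-\nu)/3-j$ is concave and is positive at $\nu=0$ and $\nu=2.5$. This gives the first inequality required by Lemma 4.

Since $j^2-j+2\ge3j-2$, the last term of (8) is at least

$$\frac{4-w}{2(5-w+2\nu)}\ge\frac{2-\nu}5 ,$$

where the inequality is equivalent to $(2\nu-w)(1+2\nu)\ge0$. Thus $G_j\ge2.4-w/6-\nu/5$. This exceeds $(7.1-\nu)/3$ when $4\nu^2-7.3\nu+3.55>0$, which is always true.

*Case $k\ge3$.* Apply Lemma 4 with $k=3$ and $e=\sqrt{9+\nu^2}-\nu$. Then $\nu e/(3-e)=j$ and $\nu=2j(3-j)/(2j-3)$, with $\frac32<j<3$. The hypothesis of Lemma 2(b) becomes $2(j-2)\le2j-3$, so $G_j\ge j$. Hence

$$\delta_3\ge\sqrt{9+\nu^2}-3\ge\nu^2/6.91,\qquad \delta_k\ge2^{3-k}\nu^2/6.91 .$$

On $\nu\le2.5$, the left side of (15) is then at most $3.96$, $4.96$ and $5.51$ for $k=3,4,5$, respectively. For larger $k$ it is at most $6.05$. This proves (15).

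*Strong coupling, $\mu>3.5$.* Write $\Omega=\Omega_s<0.585$ and $\ell=\sqrt2\mu-1>3.94$. For $m\ge\nu/(1-\Omega)$, the bound $\omega_m\ge m-\nu$ suffices.

For real $m\in[1,\ell]$, take $s=m/\ell$ in (13). With $\tilde\mu=\mu-1/\sqrt2$, minimization over $m$ gives

$$R=\frac1m+\frac{m^2-1}{8\ell^2}\ge\tilde\mu^{-2/3}\left(\frac34-\frac{\tilde\mu^{-4/3}}{16}\right)>0.73\,\tilde\mu^{-2/3}>\Omega^2 .$$

For $\ell\le m\le\nu/(1-\Omega)$, take $s=1$ and put $\xi=1/m<0.254$. Then

$$R=\frac14+\xi-\frac{\xi^2}4-\frac{\mu^2\xi^2(1-\xi)}{4(1+\xi)}$$

is concave in $\xi$, because $(1+\xi)^3<2$. We have already treated the endpoint $m=\ell$. At the other endpoint,

$$\xi=\frac{1-\Omega}{\nu}=\frac{\Omega^3(1-\Omega)}{0.6-0.5\Omega^3}<\frac16,\qquad \mu\xi=1-\Omega+\xi .$$

The inequality $(w+\xi)^2(1-\xi)\le(w^2+\xi/2)(1+\xi)$ holds for every real $w$, as maximizing the difference over $w$ shows. With $w=1-\Omega$ it gives

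$$R-\Omega^2\ge\tfrac56\xi-\tfrac14\Omega(5\Omega-2).$$

It remains to check that $\xi/\Omega\ge0.3(5\Omega-2)$. At $\Omega=0.2^{1/3}$ the left side exceeds $0.283$ and the right side is below $0.278$. The left side has slope below $1$ and the right side has slope $1.5$, so the inequality holds for all smaller $\Omega$. Result 1(a) is proved.

***Results for symmetric vortices.—*** We turn to Result 1(b). Since $F_\Omega[u]=-\frac\pi2\int n^2dt$, we need an upper bound on $\int n^2dt$ and a good vortex trial state.

For the bound, take a function $\tilde P$ with $\tilde P(0)=0$, and define

$$\tilde u=\exp\left[-\tfrac12\int_0^t\big(1-\tilde P(s)/s\big)\,ds\right],\qquad \tilde n=\nu+\tilde P'-\tilde P+\frac{\tilde P^2}{2t}.$$

Then $(h-\mu)\tilde u=-\tilde n\tilde u$. By (C2), $\int n^2\le\int\tilde n\,n$, and therefore $\int n^2\le\int\tilde n_+^2$. We choose

$$\tilde P=\nu(1+B)(1-y^2),\quad y=(1-t/t_1)_+,\quad t_1=\frac{\nu(1+B)^2}{2B},\quad B=\frac{\nu}{5+2\nu}.$$

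For $t>t_1$ we have $\tilde n\le0$. For $t<t_1$,

$$\tilde n=\frac{4B}{1+B}\,y+\nu y^2+\nu B(y-y^3).$$

Integrating the square gives

$$\frac1{\nu^2}\int n^2dt\le\frac{61}{30}+\nu\left(\frac{173}{300}+\frac{118}{525}B-\frac{113}{2100}B^2+\frac4{105}B^3\right).$$

For $\nu\le6.5$ the right side is less than

$$W(\nu):=2.034+\nu\,(0.577+0.225B-0.04B^2).\tag{16}$$

The function $W$ is convex, because $\partial_\nu^2(\nu B)=50/(5+2\nu)^3$ and $\partial_\nu^2(\nu B^2)\le75/(5+2\nu)^3$.

As trial states we take multiples of dilations of $r\varphi(t)e^{i\theta}$. Define

$$M_1=\int t\varphi^2,\quad M_2=\int t^2\varphi^2,\quad D=4\int t^2\varphi'^2,\quad Q=\int t^2\varphi^4 ,$$

and choose constants $\sigma_0^2\ge M_2D/M_1^2$ and $J\ge2M_2Q/M_1^3$. If the state has $\int|\psi|^2dt=N$ and mean square radius $\sigma$, then

$$\frac{F_\Omega[\psi]}{\pi}\le-N\left[d-\frac{(\sigma-\sigma_0)^2}{2\sigma}\right]+\frac{JN^2}{4\sigma},\qquad d=\mu+\Omega-\sigma_0 .$$

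Suppose $d>0$, and take $\sigma=\sigma_0+(1+\tau)d/2$ with $0\le\tau<1$. The bracket is then positive. Optimize over $N$, and use $X^2\ge2\tau dX-\tau^2d^2$ for $X=(\sigma-\sigma_0)^2/2\sigma$. We find that the vortex has lower $F_\Omega$ than $u$ whenever

$$f(\nu):=\frac{1-\tau^2}{J}\,\frac{d^2}{\nu^2}\left[2\sigma_0+\frac{1+\tau}2\,d\right]>W(\nu).\tag{17}$$

*The range $\nu\le1.4$.* Take $\varphi=e^{-t/2}$, for which $\sigma_0=2$ and $J=1$, and take $\tau=0$, $\Omega=\Omega_s$. With $w=2.55+\nu$ and $\zeta=w/(w+1)$, we have $f=4\zeta^2+\nu\zeta^3/2$. Then

$$(w+1)^4\,\partial_\nu^2f=3w^2-16w+8-3\nu\zeta(w-1)<0 .$$

Since $f$ is concave and $W$ is convex, it suffices to compare them at the endpoints. At $\nu=0$, $f>2.063>W$. At $\nu=1.4$, $f>2.902>2.897>W$.

*The range $1.4\le\nu\le6.5$.* Take $\varphi=(1-t)_+^4+\frac45(1-t)_+^{20}$. Beta integrals give

$$\begin{aligned}
M_1&=\tfrac1{90}+\tfrac{1.6}{650}+\tfrac{0.64}{1722}, &
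M_2&=\tfrac2{990}+\tfrac{3.2}{17550}+\tfrac{1.28}{74046},\\
D&=4\left(\tfrac{32}{504}+\tfrac{256}{13800}+\tfrac{512}{63960}\right), &
Q&=\tfrac2{5814}+\tfrac{6.4}{39270}+\tfrac{7.68}{124950}+\tfrac{4.096}{287430}+\tfrac{0.8192}{551286}.
\end{aligned}$$

We may therefore take $\sigma_0=2.028$ and $J=0.9566$.

Each branch of $\Omega_s$ is convex. On each interval of the table below we replace it by its tangent at $\nu_0$, which can only lower $f$. Then $d$ is affine in $\nu$, with value $-C$ at $\nu=0$. In every row $0<C<\frac12$, and $d>1$ on the interval. The second derivative of $f$ has the sign of

$$3(1+\tau)Cd-2\sigma_0(4d-2C)<0,$$

so again only the endpoints matter. The table lists $f$ rounded down and $W$ rounded up.

| Interval of $\nu$ | Branch of (3) | $\nu_0$ | $\tau$ | $f$ at the ends | $W$ at the ends |
|---|---|---|---|---|---|
| $[1.4,\,2]$ | first | 1.65 | 0.10 | 2.906, 3.308 | 2.897, 3.285 |
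| $[2,\,2.5]$ | first | 2.45 | 0.10 | 3.305, 3.641 | 3.285, 3.611 |
| $[2.5,\,3.5]$ | second | 2.5 | 0.15 | 3.623, 4.312 | 3.611, 4.272 |
| $[3.5,\,6.5]$ | second | 5.5 | 0.15 | 4.299, 6.298 | 4.272, 6.279 |

Thus (17) holds throughout this range.

*The range $\nu\ge6.5$.* Put $n_0=n(0)<\mu$ and $T=\int n\,dt/n_0$. We have $2Y(0)=\mu+q(0)$ and $\int nq^2\le\int nq=n_0$. Equation (6) at $t=0$ therefore gives $T>\nu$.

In (2), take $v=\sqrt\Phi\,e^{i\theta}$ with $\Phi=1-e^{-\mu t/2}$. The energy difference is $\pi$ times

$$\int\left[n\left(\frac{\Phi}{2t}+\frac{t\Phi'^2}{2\Phi}-\Omega\Phi\right)+\frac{n^2}2(1-\Phi)^2\right]dt .$$

Because $\Phi/t$ decreases and $n\le n_0$, the first term is at most

$$n_0\int_0^T\frac{\Phi}{2t}\,dt\le\frac{n_0}2\left[\ln\frac{\mu T}2+0.578\right].$$

The second term is at most $\frac12n_0(\pi^2/6-1)$, and the last is at most $n_0/2$. Also $\int n\Phi\ge n_0(T-2/\mu)$. The difference is therefore negative when $\Omega$ exceeds $[\frac12\ln(\mu T/2)+1.12]/(T-2/\mu)$. This expression decreases with $T$, so it suffices that

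$$\Omega>\Gamma(\nu):=\frac{\frac12\ln(\mu\nu/2)+1.12}{\nu-2/\mu}.\tag{18}$$

At $\nu=6.5$ we have $\Gamma<0.436<0.440<\Omega_s$. For larger $\nu$,

$$\nu\,\partial_\nu\ln(\Gamma/\Omega_s)\le\frac1{2.7}-1+\frac13<0 .$$

This completes the proof of Result 1.

***True ground states.—*** We return to three dimensions and prove Result 2. Let $u_\gamma$ be the vortexless state, and let $u_{\mu'}$ be the planar one with chemical potential $\mu'$, set to zero if $\mu'\le1$. Put $\mu(z)=\mu-\gamma^2z^2/2$. We claim that for small $\gamma$

$$u_{\mu(z)-\eta}(r)\le u_\gamma(r,z)\le u_\mu(r),\qquad \eta=C(\mu)\gamma^{2/3}.\tag{19}$$

A finite-energy subsolution $\psi\geq0$ of the stationary equation lies below any positive supersolution $g$ [12]. Indeed, $H=h+g^2-\mu$ is nonnegative by (C2), and $H(\psi-g)\le-(\psi^2-g^2)\psi$. Testing with $(\psi-g)_+$ shows that this function vanishes.

The upper bound follows because $u_\mu(r)$ is a supersolution. For the lower bound, fix $z_0$ with $\mu(z_0)>1$ and put $L=\gamma^{-1/3}$. On the window $|z-z_0|\le\pi L/2$ we have $\mu(z)\ge\mu(z_0)-\eta+1/(2L^2)$, for a suitable $C(\mu)$. Hence

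$$u_{\mu(z_0)-\eta}(r)\cos\frac{z-z_0}L ,$$

extended by zero outside the window, is a subsolution. This proves (19). In particular $U\to\infty$ as $\gamma\to0$.

*Lower bound on $\Omega_M$.* Discard the axial kinetic energy and treat each slice separately. Suppose first that $\mu'=\mu(z)-\eta>1$. By (19), the operators $H_\pm$ on the slice are at least the planar ones at $\mu'$, minus $\eta$. The planar operators satisfy Result 1(a), with $\Omega_s(\mu')\ge\Omega_s(\mu)$. By Lemmas 1 and 3 they are at least $1/(2\mu)$ in every sector $m\ge1$. For $\Omega\le\Omega_s(\mu)$, the second variation on the slice is thus at least

$$\left[\frac{1-\Omega/\Omega_s(\mu)}{2\mu}-\eta\right]\left(\|\alpha\|^2+\|\beta\|^2\right).$$

On the remaining slices $H_\pm^{(m)}\ge m-\eta$, so the coefficient is at least $1-\Omega-\eta$. Consequently

$$\Omega_M\ge(1-2\mu\eta)\,\Omega_s(\mu).\tag{20}$$

*Upper bound on $\Omega_c$.* By Result 1(b), continuity and density, there are a speed $\Omega'\in(0,\Omega_s)$ and a smooth, compactly supported planar state $u_\mu v_1$ such that

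$$F_{\Omega'}[u_\mu v_1]-F_{\Omega'}[u_\mu]=-\epsilon_1<0 .$$

Let $\zeta(z)$ equal $1$ for $|z|\le z_1$ and $0$ for $|z|\ge z_1+1$, with linear interpolation. Put $v=1+\zeta(v_1-1)$. This describes a finite vortex segment that bends away from the axis at both ends.

By (19) and dominated convergence, the right side of (2) tends to $-2z_1\epsilon_1+C_1$ as $\gamma\to0$, where $C_1$ does not depend on $z_1$. Fix $z_1$ so that this limit is negative.

The norm of $u_\gamma v$ is $U+O(1)$. We restore it by multiplying $v$ by a constant $1+O(1/U)$. Since $\int u_\gamma^4\le\mu U$, this changes (2) by only $O(1/U)$. At equal norm, (2) is the difference of the energies $E_{\Omega'}$. Hence $u_\gamma$ is not a ground state at $\Omega'$ for small $\gamma$.

The speeds at which $u_\gamma$ is a ground state form an interval containing $0$, because $E_\Omega$ is affine in $\Omega$. Thus $\Omega_c\le\Omega'$. Together with (20), this proves (4) and statement (i).

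*The jump and the second branch.* For $\Omega<1$, ground states exist and minimizing sequences are precompact in the energy norm. As $\Omega\downarrow\Omega_c$, the ground states stay outside a fixed neighborhood of the states $e^{i\alpha}u_\gamma$, since $\Omega_c<\Omega_M$. The set $\mathcal K$ of ground states at $\Omega_c$ other than $e^{i\alpha}u_\gamma$ is therefore nonempty, compact, and at positive distance from them.

Every $\psi\in\mathcal K$ satisfies

$$\Omega_c\int\bar\psi L_z\psi=E_0[\psi]-E_0[u_\gamma]>0 .$$

So $\Omega_c>0$, and the angular momentum is bounded away from zero on $\mathcal K$. The angular momentum of ground states is nondecreasing in $\Omega$ and vanishes for $\Omega<\Omega_c$. This proves (ii).

Finally, take a closed $L^2$ neighborhood of $\mathcal K$, at norm $U$, that excludes the states $e^{i\alpha}u_\gamma$. By compactness, the infimum of $E_{\Omega_c}$ on its boundary is strictly above the ground-state energy. For $\Omega$ near $\Omega_c$, the minimum of $E_\Omega$ over the neighborhood is therefore attained in its interior. These local minima approach $\mathcal K$ as $\Omega\to\Omega_c$, so they have positive angular momentum. This proves (iii). ∎

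***Discussion and conclusions.—*** The hysteresis predicted numerically in Ref. [2] is a theorem of the Gross–Pitaevskii model in sufficiently elongated traps, at every chemical potential. Both halves of the loop exist. By (4), the interval in which the vortexless state is metastable does not shrink to zero as the trap is elongated. For large $\mu$, Eqs. (18) and (20) place its lower end at $O(\mu^{-1}\ln\mu)$ and its upper end above a multiple of $\mu^{-1/3}$, in agreement with Refs. [8,9].

Our statement concerns the true transition $\Omega_c$, whereas Ref. [2] compares $\Omega_M$ with the threshold $\Omega_1$ of a straight vortex. A first-order estimate, which we neither prove nor use, suggests that this distinction is necessary. For $\gamma\ll\nu\ll1$ it gives

$$\Omega_1\simeq1-\tfrac35(1-2^{-2/3})\nu\simeq1-0.22\nu,\qquad \Omega_M\simeq1-0.25\nu .$$

In that regime the straight vortex would become favorable only after the instability, and the hysteresis would rely on bending.

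We have not computed how small $\gamma$ must be, so the proof does not certify a particular experimental aspect ratio. It also assumes axial symmetry and does not determine the shape of the rotating ground state. Whether $\Omega_c<\Omega_M$ at every aspect ratio, including flat traps at fixed atom number, remains open.

---

[1] K. W. Madison, F. Chevy, W. Wohlleben and J. Dalibard, Phys. Rev. Lett. **84**, 806 (2000).

[2] J. J. García-Ripoll and V. M. Pérez-García, Phys. Rev. A **63**, 041603(R) (2001).

[3] T. Isoshima and K. Machida, Phys. Rev. A **60**, 3313 (1999); D. L. Feder, C. W. Clark and B. I. Schneider, cond-mat/9910288.

[4] F. Dalfovo and S. Stringari, Phys. Rev. A **63**, 011601(R) (2000).

[5] M. Modugno, L. Pricoupenko and Y. Castin, Eur. Phys. J. D **22**, 235 (2003).

[6] W. V. Pogosov and K. Machida, cond-mat/0601605.

[7] G. M. Kavoulakis, cond-mat/0410149.

[8] J. R. Anglin, Phys. Rev. Lett. **87**, 240401 (2001).

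[9] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006); A. Aftalion, R. L. Jerrard and J. Royo-Letelier, J. Funct. Anal. **260**, 2387 (2011).

[10] S. Serfaty, Arch. Ration. Mech. Anal. **149**, 329 (1999).

[11] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[12] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[13] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[14] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146**, 363 (1984).

[15] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
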